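# A short proof of the Hammersley–Clifford theorem for infinite measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engelke, Ivanovs and Strokorb proved that a measure exploding at the origin is Markov on a decomposable graph if and only if its modified density factorizes outside an exceptional set. We give a short proof from the definitions. For each vertex we build a candidate density from probability kernels along a junction tree rooted at that vertex. The factorization implies that the true density dominates the candidate, and the two have the same mass, so they are equal. The proof uses no semi-graphoid theory for infinite measures. It also shows that factorization implies the Markov property without the explosiveness assumption.

## 1. The theorem

Let $V$ be a finite set. Let $\Lambda$ be a Borel measure on $\mathbb R^V\setminus\{0\}$ that is finite on sets bounded away from $0$. We recall the definitions of [5].

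**Markov property.** Let $A,B,S\subset V$ be disjoint. A *test set* for this triple is a Borel product set $R=\prod_{u\in V}R_u$ such that $0\notin\overline R$, $\Lambda(R)>0$, and $R_u=\mathbb R$ for $u\notin A\cup B\cup S$. Put $P_R=\Lambda(\cdot\cap R)/\Lambda(R)$. We write $A\perp B\mid S\ [\Lambda]$ if, for every test set $R$,
$$Y_A\perp\!\!\!\perp Y_B\mid Y_S\qquad\text{when } Y\sim P_R .$$
The measure $\Lambda$ is *globally Markov* on an undirected graph $G$ with vertex set $V$ if $A\perp B\mid S\ [\Lambda]$ whenever $S$ separates $A$ from $B$. The set $S$ may be empty, and the condition $y_\emptyset=0$ always holds.

**Modified densities.** Assume that $\Lambda$ has a density $\lambda$ with respect to $\mu=\bigotimes_{u\in V}\mu_u$, where each $\mu_u$ is $\sigma$-finite and $\mu_u(\{0\})>0$. For $D\subset V$ put $\mu_D=\bigotimes_{u\in D}\mu_u$ and
$$
f_D(y_D)=\begin{cases}\int\lambda(y)\,\mu_{V\setminus D}(dy_{V\setminus D}),& y_D\ne0,\\ 1/\mu_D(\{0\}),& y_D=0.\end{cases}
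$$
We set $f_\emptyset=1$ and $f=f_V$. These functions are denoted $\overline\lambda_D$ in [5].

**The graph.** Assume that $G$ is decomposable, not necessarily connected. Let $\mathcal C$ be its set of maximal cliques and $\mathcal S$ its multiset of separators, empty separators included. Define
$$
Z=\bigcup_{\substack{S\in\mathcal S,\ a,b\in V\setminus S\\ S\text{ separates }a\text{ from }b}}\{y: y_a\ne0,\ y_b\neq0,\ y_S=0\}.
$$
The factorization in question is
$$
f\prod_{S\in\mathcal S}f_S=\prod_{C\in\mathcal C}f_C\qquad\mu\text{-a.e. on }\mathbb R^V\setminus Z. \tag{F}
$$
The explosiveness assumption of [5] is
$$
\Lambda(y_a\ne0,\ y_S=0)\in\{0,\infty\}\qquad\text{for all }S\subset V,\ a\in V\setminus S. \tag{E1}
$$

**Theorem 1** (Engelke–Ivanovs–Strokorb [5, Theorem 6.4]). *Under* (E1), *$\Lambda$ is globally Markov on $G$ if and only if* (F) *holds.*

We prove the following sharper statement, from which Theorem 1 is immediate.

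**Theorem 2.**

(a) *Whether or not* (E1) *holds,* (F) *is equivalent to*
$$\Lambda\text{ is globally Markov on }G\quad\text{and}\quad\Lambda(Z)=0. \tag{M}$$

(b) *If* (E1) *holds and $\Lambda$ is globally Markov on $G$, then $\Lambda(Z)=0$.*

## 2. Previous work and what is new

For probability measures, the clique–separator factorization is classical [3, 7]. Engelke and Hitz [4] proved a version for homogeneous measures with a positive continuous Lebesgue density. Theorem 1 allows inhomogeneous measures, vanishing densities, mass on coordinate subspaces and disconnected graphs. Later work interprets $A\perp B\mid S\ [\Lambda]$ through Lévy processes [6] and Poisson point processes [1]. The only proof of Theorem 1 that I know is the original one.

That proof first characterizes conditional independence by a reduced test class, by kernels, by densities and by modified densities [5, Theorems 4.1, 4.4, 4.6 and Proposition 5.5]. It also establishes the semi-graphoid axioms [5, Theorem 5.3] and uses them to show that the Markov property survives attaching a clique [5, Proposition C.1]. It then runs two inductions on the number of cliques [5, Appendix C.2]. The hard direction starts from (F). Since (F) says nothing about $\lambda$ on $Z$, one cannot simply integrate out a clique, and the factorization for the smaller graph has to be recovered case by case.

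The new ingredient here is a comparison of masses (Step 1 below), which replaces that induction. It gives a product formula for the density on the whole of $\{y_v\ne0\}$, including the part in $Z$. Every test set lies in such a region, so the Markov property can be read off directly. None of the intermediate results just listed is needed. The argument also removes (E1) from the hard direction.

The other ingredients are known. Multiplying conditional densities along a junction tree is classical [3, 7]. Rooting at a coordinate that is kept away from zero is familiar in extreme value theory [4, 8]. Transitions absorbed at zero occur in the tail trees of [8] and in the functional representation of [1]. The short argument for part (b) is that of [5, Proposition 5.1], and we give it in full.

## 3. Standard facts and conventions

Besides Tonelli's theorem, we use two textbook facts.

**Density criterion** ([2]; [7, Section 3.1]). Suppose that $(Y_A,Y_B,Y_S)$ has a probability density $p$ with respect to a product of $\sigma$-finite measures. Then the following are equivalent:

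- $Y_A\perp\!\!\!\perp Y_B\mid Y_S$;
- $p\,p_S=p_{A\cup S}\,p_{B\cup S}$ a.e.;
- $p=g(y_{A\cup S})\,h(y_{B\cup S})$ a.e. for some measurable $g,h\ge0$.

**Junction trees** (see [7, Chapter 2]). The maximal cliques of $G$ are the nodes of a tree in which the cliques containing any given vertex form a subtree. The multiset of intersections of adjacent cliques is $\mathcal S$. To obtain such a tree from a running intersection ordering, join each clique after the first to an earlier clique containing its separator.

Given $v\in V$, root this tree at a clique $C_1\ni v$. Number the cliques $C_1,\dots,C_n$ so that parents precede children, and put $H_j=C_1\cup\dots\cup C_j$. For $j\ge2$, let $S_j$ be the intersection of $C_j$ with its parent, and let $B_j=C_j\setminus S_j$. Then $\mathcal S=\{S_2,\dots,S_n\}$, and
$$
C_j\cap H_{j-1}=S_j,\qquad S_j\text{ separates }B_j\text{ from }H_{j-1}\setminus S_j\text{ in }G. \tag{1}
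$$
Indeed, let $U$ be the union of $C_j$ and its descendants, and let $W\supset H_{j-1}$ be the union of the other cliques. The subtree property gives $U\cap W=S_j$, and every edge of $G$ lies within $U$ or within $W$. In particular, $C_1,B_2,\dots,B_n$ partition $V$.

**Conventions.** We may assume that $\mu_u(\{0\})=1$ for all $u$. Indeed, dividing $\mu_u$ by a constant $c$ multiplies every $f_D$ with $u\in D$ by $c$. Each vertex lies in exactly one more clique than separators, so (F) is unaffected.

We regard each $f_D$ as a function on $\mathbb R^V$, write "a.e." for "$\mu$-a.e.", and set $0\cdot\infty=0$. Each $f_D$ is finite a.e., because $\Lambda$ is finite away from $0$. For $S\subset D$, Tonelli's theorem gives
$$
f_S=\int f_D\,d\mu_{D\setminus S}\qquad\text{wherever }y_S\ne0. \tag{2}
$$
Since $f_S(0)=1$, it follows that
$$
f_D=0\quad\text{a.e. on }\{f_S=0\}. \tag{3}
$$

## 4. The rooted density

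Fix $v\in V$ and root the tree as above. For $j\geq2$ define
$$
k_j(y_{C_j})=\begin{cases}f_{C_j}/f_{S_j},& \text{if } y_{S_j}\ne0\text{ and }0<f_{S_j}<\infty,\\ \mathbf 1\{y_{B_j}=0\},&\text{otherwise,}\end{cases}
$$
and put
$$q_v=f_{C_1}\,k_2\cdots k_n .$$
By (2) and the normalization of $\mu$, we have $\int k_j\,d\mu_{B_j}=1$ for every $y_{S_j}$. Thus $k_j$ is a transition density from $y_{S_j}$ to $y_{B_j}$ that sends $0$ to $0$. It vanishes on
$$Z_j=\{y_{S_j}=0,\ y_{B_j}\ne0\}.$$
Moreover,
$$
f_{C_j}=f_{S_j}k_j\qquad\text{a.e. off }Z_j. \tag{4}
$$
Where $y_{S_j}\neq0$, this follows from the definition and (3). Where $y_{C_j}=0$, it reads $1=1$.

**Lemma.**

(i) *Within $\{y_v\ne0\}$, the sets $Z$ and $Z_2\cup\dots\cup Z_n$ coincide.*

(ii) *$q_v\prod_{S\in\mathcal S}f_S=\prod_{C\in\mathcal C}f_C$ a.e. on $\{y_v\neq0\}\setminus Z$.*

(iii) *Almost every $y$ with $y_v\ne0$ and $q_v(y)>0$ satisfies $y\notin Z$ and $\prod_{S\in\mathcal S}f_S(y_S)>0$.*

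*Proof.* (i) Let $y_v\neq0$. If $y\in Z_j$, then $v\in H_{j-1}\setminus S_j$. By (1), $S_j$ separates $v$ from some $b\in B_j$ with $y_b\ne0$, so $y\in Z$.

Suppose instead that $y$ lies in no $Z_j$, and let $K=\{u:y_u\ne0\}$. Every vertex of $K\cap B_j$ has a neighbour in $K\cap S_j\subset H_{j-1}$. Hence every vertex of $K$ is joined within $K$ to the complete set $K\cap C_1$, and $K$ is connected. No set disjoint from $K$ can then separate two vertices of $K$, so $y\notin Z$.

(ii) Multiply the identities (4), using (i).

(iii) If $q_v(y)>0$, then $f_{C_1}$ and all $k_j$ are positive at $y$. So $y$ lies in no $Z_j$, and $y\notin Z$ by (i). Outside a null set, positivity now passes down the tree. If $f_{C_i}>0$ for the parent $C_i$ of $C_j$, then $f_{S_j}>0$ by (3), and $f_{C_j}>0$ by (4). ∎

## 5. Proof of Theorem 2

### Part (a)

We show that both (F) and (M) are equivalent to the rooted formula
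$$
f=q_v\quad\text{a.e. on }\{y_v\ne0\},\qquad\text{for every }v\in V. \tag{R}
$$

**Step 1: (F) implies (R).** Fix $v$ and compare (F) with Lemma (ii). By Lemma (iii), at almost every point where $y_v\ne0$ and $q_v>0$, both identities apply and the separator factors can be cancelled. So $f=q_v$ there. Since $f\ge0$, we obtain
$$f\ge q_v\qquad\text{a.e. on }\{y_v\neq0\}.$$
Integrate $q_v$ over $y_{B_n},\dots,y_{B_2}$ in this order. Each integration removes one factor $k_j$, so for every $\varepsilon>0$,
$$
\int_{|y_v|\ge\varepsilon}q_v\,d\mu=\int_{|y_v|\ge\varepsilon}f_{C_1}\,d\mu_{C_1}=\int_{|y_v|\ge\varepsilon}f\,d\mu<\infty .
$$
Hence $f=q_v$ a.e. on $\{|y_v|\ge\varepsilon\}$. Letting $\varepsilon\downarrow0$ gives (R).

**Step 2: (R) implies (F).** On each set $\{y_v\ne0\}$, this is Lemma (ii). At the origin, both sides of (F) equal $1$.

**Step 3: (R) implies (M).** Lemma (iii) gives $\Lambda(Z\cap\{y_v\ne0\})=0$ for every $v$, so $\Lambda(Z)=0$.

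Let $S$ separate $A$ from $B$, and let $R$ be a test set for this triple. Since $R$ is a product set avoiding the origin, there is $v$ with $0\notin R_v$. By (R), the probability measure $P_R$ has density
$$
\frac1{\Lambda(R)}\,f_{C_1}k_2\cdots k_n\prod_{u\in V}\mathbf 1_{R_u}(y_u).
$$
Each factor depends only on the coordinates in one clique.

Let $A'$ be the union of the components of $G-S$ that meet $A$, and let $B'=V\setminus(A'\cup S)\supset B$. Every clique lies in $A'\cup S$ or in $B'\cup S$. The density therefore has the form $g(y_{A'\cup S})\,h(y_{B'\cup S})$. The density criterion gives $Y_{A'}\perp\!\!\!\perp Y_{B'}\mid Y_S$ under $P_R$, and hence $Y_A\perp\!\!\!\perp Y_B\mid Y_S$.

**Step 4: (M) implies (R).** Fix $v$. Since $H_1=C_1$ and $H_n=V$, it suffices to show, for each $j\ge2$, that
$$
f_{H_j}=f_{H_{j-1}}\,k_j\qquad\text{a.e. on }\{y_v\ne0\}. \tag{5}
$$

*The region $y_{S_j}\ne0$.* This region is covered by the countably many sets $R=\{|y_s|\ge1/m\}$ with $s\in S_j$ and $m\in\mathbb N$. If $\Lambda(R)=0$, both sides of (5) vanish a.e. on $R$. Otherwise $R$ is a test set for the triple $(H_{j-1}\setminus S_j,\,B_j,\,S_j)$. Under $P_R$, the vector $Y_D$ has density $f_D\mathbf 1_R/\Lambda(R)$ whenever $s\in D$. So (1), the Markov property, the density criterion and (4) give
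$$f_{H_j}f_{S_j}=f_{H_{j-1}}f_{C_j}=f_{H_{j-1}}k_j\,f_{S_j}\qquad\text{a.e. on }R.$$
Cancel $f_{S_j}$ where it is positive. Where it is zero, both sides of (5) vanish a.e. by (3).

*The region $y_{S_j}=0$, $y_v\ne0$.* Here $k_j=\mathbf 1\{y_{B_j}=0\}$. The part of this region where $y_{B_j}\ne0$ lies in $Z$ by Lemma (i). It is therefore $\Lambda$-null, so $f_{H_j}=0$ a.e. on it. Consequently only the atom $y_{B_j}=0$ contributes to $f_{H_{j-1}}=\int f_{H_j}\,d\mu_{B_j}$. That is, $f_{H_{j-1}}=f_{H_j}(y_{H_{j-1}},0_{B_j})$ a.e. in this region. This proves (5), and with it part (a). ∎

### Part (b)

Let $S$ separate $a$ from $b$, where $a,b\notin S$. Fix $\delta>0$ and put
$$N=\Lambda(\,\cdot\cap\{y_S=0\}),\qquad E_\varepsilon=\{|y_a|\ge\varepsilon\},\qquad L=\{|y_b|\ge\delta\}.$$
It suffices to show that $N(E_\delta\cap L)=0$, because $Z$ is a countable union of sets of the form $E_\delta\cap L\cap\{y_S=0\}$.

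Suppose that $N(E_\delta\cap L)>0$. For $0<\varepsilon<\delta$, the set $R=E_\varepsilon\cap\{y_S=0\}$ is then a test set for $(\{a\},\{b\},S)$. Under $P_R$ the vector $Y_S$ is constant, so $Y_a$ and $Y_b$ are independent. Therefore
$$
N(E_\delta\cap L)\,N(E_\varepsilon)=N(E_\delta)\,N(E_\varepsilon\cap L)\le N(E_\delta)\,N(L)<\infty .
$$
As $\varepsilon\downarrow0$, $N(E_\varepsilon)$ increases to $N(y_a\ne0)$. This limit is positive, hence infinite by (E1), which contradicts the bound. ∎

This completes the proof of Theorem 2, and hence of Theorem 1.

**Remark.** Without (E1), the condition $\Lambda(Z)=0$ cannot be dropped from (M). Take two isolated vertices, $\mu_1=\mu_2=\delta_0+\delta_1$ and $\Lambda=\delta_{(1,1)}$. Every $P_R$ is a point mass, so $\Lambda$ is globally Markov. But at the $\mu$-atom $(1,0)\notin Z$, the left side of (F) is $0$ and the right side is $1$.
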